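\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{Covering arrays beyond the leading term:\\
nearly optimal families of qualitatively independent partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic question about covering arrays is how small they can be.
Equivalently, it asks for the largest number $N(n,k)$ of pairwise
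qualitatively independent $k$-partitions of an $n$-set. For $k=2$ the
answer has been known exactly since 1973. For $k\geq 3$, Poljak and Tuza
proved that $N(n,k)=O(4^{n/k}/\sqrt{n})$, and Gargano, K\"orner and Vaccaro
proved that $N(n,k)\geq 4^{n/k}2^{-o(n)}$.

We reduce the gap to an almost polynomial factor. For every fixed $k\geq 3$,
\[
N(n,k)\geq 4^{n/k}\,n^{-O(\log\log n)}.
\]
Hence an optimal covering array with $r$ rows has
$\frac{k}{2}\log_2 r+(\log\log r)^{1+o(1)}$ columns. If each pair of
distinct symbols has to be covered in only one of its two orders, then the
gap is polynomial.

It follows that, over any fixed alphabet, the chromatic number $\chi$ of a
graph determines the size of an optimal covering array on that graph to
within $(\log\log\chi)^{1+o(1)}$ columns. It also follows that the
uniformity conjecture of Meagher and Stevens holds for arrays of size $n$ if
$O(\log n\log\log n)$ extra columns are allowed.
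\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}

Covering arrays are used to test pairwise interactions in a system. They
are also the objects of an extremal problem on partitions that goes back to
R\'enyi~\cite{renyi}. In both settings, the aim is to fit many rows into few
columns.

We use the notation of Meagher's thesis~\cite{thesis}. A covering array
$CA(n,r,k)$ consists of $r$ words of length $n$ over $\Z_k$, called its
rows, such that any two rows show all $k^2$ ordered pairs of symbols. The
least possible size $n$ is $CAN(r,k)$, and the greatest possible number of
rows is $N(n,k)$. Logarithms are to base 2. The alphabet size $k$ is fixed,
and implied constants depend only on $k$.

Katona~\cite{katona} and Kleitman and Spencer~\cite{ks} found $N(n,2)$
exactly. Their formula gives
\[
CAN(r,2)=\log r+\tfrac12\log\log r+O(1).
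\]
For general $k$, Poljak and Tuza~\cite{pt} derived
$N(n,k)=O(4^{n/k}/\sqrt n)$ from Bollob\'as's Theorem~\cite{bollobas}.
Gargano, K\"orner and Vaccaro~\cite{gkv1,gkv2,gkv3} proved that this
exponential rate is correct, so that
\[
CAN(r,k)=\tfrac k2\log r+o(\log r).
\]
The wish for a result as precise as the binary one motivates the Sperner
and Erd\H{o}s-Ko-Rado theorems for partitions in~\cite{thesis}. For more
recent accounts of the known bounds, see~\cite{fs,kokkala}. For $k\geq3$ we
know of no earlier construction that comes within a factor $2^{n^{o(1)}}$
of the Poljak-Tuza bound.

\subsubsection{The Size of Optimal Covering Arrays}

Our main result, Theorem~\ref{thm:main}, is that for all $k\geq 3$,
\[
N(n,k)\geq 4^{n/k}\,n^{-O(\log\log n)}.
\]
This determines the second term of $CAN(r,k)$ up to a triple logarithm:
\[
\tfrac k4\log\log r-O(1)\;\leq\; CAN(r,k)-\tfrac k2\log r
\;\leq\; O(\log\log r\,\log\log\log r).
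\]
The factor $\log\log n$ enters only at the last step, where a pair $(c,d)$
must be covered as well as $(d,c)$. When one of the two is enough, the
maximum number of rows is $4^{n/k}n^{-O(1)}$ (Theorem~\ref{thm:weak}). We do
not know whether the factor can be removed from the main result.

\subsubsection{Covering Arrays on Graphs and Uniform Arrays}

Meagher and Stevens~\cite{thesis,ms} proved two structural results for
$k=2$. The optimal size of a covering array on a graph $G$ is within one of
$CAN(\chi(G),2)$, and an optimal array can always be chosen with
almost-uniform rows. They conjectured that optimal covering arrays with
almost-uniform rows exist for every alphabet (see also~\cite{kokkala}). In
Chapter~\ref{ch:apps} we extend both results to all $k$, with an additive
error that is almost logarithmic in the size of the array.

\subsubsection{The Construction}

For each pair $e$ of symbols, imagine a reader who must identify an unknown
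row. The reader may look at a position only after deducing that it holds a
symbol of $e$. If this always succeeds, then any two rows are first told
apart at a position where they show the two symbols of $e$. This kind of
first-difference argument, applied to a sequence of blocks, comes from the
work of Gargano, K\"orner and Vaccaro.

Our rows will be selected by prescribing the values of certain check sums.
Almost every check sum must be useful to every reader. The difficulty is
that the information which gets one reader started is wasted on the others.

The new ingredient is a way to start with only $O(\log n)$ bits. A reader
first recovers a slightly noisy copy of a block instead of the block itself.
With noise of rate $\varepsilon$, this creates
$\Omega(\varepsilon\log(1/\varepsilon))$ bits per position that all the
other readers will need, at a cost of $O(\varepsilon)$ bits per position.
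For small $\varepsilon$ the gain is large enough that one group of blocks
can open two further groups. Each reader travels out through a binary tree
of such groups, reads one long word, and then returns to the root.

The other tools are standard. They are the method of types~\cite{ck},
random binning as in the Slepian-Wolf Theorem~\cite{sw}, and homophonic
coding~\cite{jkm}.

\subsubsection{Overview of the Document}

Chapter~\ref{ch:back} contains definitions and known results. Noisy blocks
are studied in Chapter~\ref{ch:blocks}, and they are assembled into a tree
in Chapter~\ref{ch:tree}. In Chapter~\ref{ch:qi} we prove that the tree
yields qualitatively independent words. Chapter~\ref{ch:apps} gives the
applications, and Chapter~\ref{ch:end} lists open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Qualitative Independence}\label{ch:back}

In this chapter we fix notation and collect the bounds that are needed
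later. From now on $k\geq3$, the set of 2-subsets of $\Z_k$ is $E$, and
\[
m=|E|=\binom k2,\qquad h=\log k-\frac2k .
\]

\section{Definitions}

\begin{defn}[Qualitatively Independent Words]
Words $x,x'\in\Z_k^n$ are \emph{qualitatively independent} if every
$(c,d)\in\Z_k^2$ equals $(x_i,x'_i)$ for some $i$. They are \emph{weakly
qualitatively independent} if every $e\in E$ equals $\{x_i,x'_i\}$ for
some $i$.
\end{defn}

The weak notion is a case of the ``very different sequences'' of Cohen,
K\"orner and Simonyi~\cite{cks}. Let $N_{\rm w}(n,k)$ be the largest size of
a set of pairwise weakly qualitatively independent words in $\Z_k^n$.

A word is \emph{balanced} if all $k$ symbols occur equally often. It is
\emph{almost-uniform} if their numbers of occurrences differ by at most one.

\begin{defn}[Merged Word]
For $e\in E$, the \emph{merged word} $x/e$ is obtained from $x$ by
replacing both symbols of $e$ with a star. The number of stars in $x/e$ is
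$a_e(x)$.
\end{defn}

We regard the $k-1$ letters of a merged word as subsets of $\Z_k$. The star
is the set $e$, and the other letters are singletons.

\section{Upper Bounds}

\begin{thm}[Poljak and Tuza~\cite{pt}]\label{thm:pt}
For $n\geq k^2$,
\[
N(n,k)\leq\frac12\binom{\lfloor 2n/k\rfloor}{\lfloor n/k\rfloor}
=O\left(\frac{4^{n/k}}{\sqrt n}\right).
\]
\end{thm}

A standard packing argument gives a similar bound for the weak problem.

\begin{lemma}\label{lem:weakupper}
For all $n$, we have $N_{\rm w}(n,k)\leq 4^{n/k}$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be a weakly qualitatively independent family, and let
$e\in E$. A uniformly random word in $e^n$ agrees with a given $x$ at all
the stars of $x/e$ with probability $2^{-a_e(x)}$. These events are disjoint
for distinct $x\in\mathcal F$, so $\sum_{x\in\mathcal F}2^{-a_e(x)}\leq1$.
The average of $a_e(x)$ over $e$ is $2n/k$. Averaging the inequality over
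$e$ and using convexity gives $|\mathcal F|\,4^{-n/k}\leq 1$.
\end{proof}

\section{Counting Tools}

\begin{lemma}[see Chapter 2 of~\cite{ck}]\label{lem:types}
Let $P$ be the vector of letter frequencies of a word of length $g$ over an
alphabet of size $s$, and let $\mathrm{Ent}(P)$ be its entropy. The number
of words of length $g$ with these frequencies lies between
$(g+1)^{-s}2^{g\,\mathrm{Ent}(P)}$ and $2^{g\,\mathrm{Ent}(P)}$.
\end{lemma}

If $x$ is balanced, then $x/e$ has frequencies
$(\frac2k,\frac1k,\dots,\frac1k)$, and this vector has entropy $h$. If $k$
divides $\ell$, then at least a fraction $(\ell+1)^{1-k}$ of the words in
$\Z_k^\ell$ are balanced, since the balanced composition is the most common
one.

\begin{lemma}[Chernoff Bound]\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in
$[0,\beta]$, and let $0<\theta\leq1$. If $\mathbb EX\leq\mu$, then
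\[
\Pr[X>(1+\theta)\mu]\leq \exp\left(-\frac{\theta^2\mu}{3\beta}\right).
\]
If $\mathbb EX=\mu$, then the same bound holds for $\Pr[X<(1-\theta)\mu]$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Noisy Blocks}\label{ch:blocks}

In this chapter we define the pieces from which the rows are built. For
each $e\in E$ we describe such a piece by a \emph{record}, which holds
everything except the choice between the two symbols of $e$. The result used
in later chapters is Theorem~\ref{thm:records}.

Throughout the chapter, the integer $q$ is sufficiently large in terms of
$k$, and the integer $g$ is sufficiently large in terms of $k$ and $q$.
Implied constants do not depend on $q$.

\section{Blocks and Noisy Copies}

For $f\in E$, let $\cN_f$ be an alphabet of size $q$ consisting of the
$k-2$ symbols of $\Z_k\setminus f$ and $p=q-k+2$ distinct \emph{blanks}.

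\begin{defn}[Block]
An \emph{$f$-block} is a pair $\omega=(x,z)\in\Z_k^g\times\cN_f^g$. Its
\emph{word} is $x$. Its \emph{noisy copy} $\tx\in\Z_k^g$ has $\tx_i=x_i$ if
$z_i$ is a blank, and $\tx_i=z_i$ otherwise. The block is \emph{typical} if
each element of $\Z_k\times\cN_f$ occurs as $(x_i,z_i)$ between
$(1-\frac1q)\frac g{kq}$ and $(1+\frac1q)\frac g{kq}$ times.
\end{defn}

The noise never writes a symbol of $f$, so in an $f$-block
\begin{equation}\label{eq:honest}
\tx_i\in f\quad\text{implies}\quad x_i=\tx_i .
\end{equation}

\begin{exmp}
Let $k=3$, $f=\{0,1\}$ and $x=012012$. Suppose that $z_2=z_6=2$ and that
the other letters of $z$ are blanks. Then $\tx=022012$ and
$\tx/f={*}22{*}{*}2$. A reader who knows $\tx/f$ can find $\tx$ by looking
at positions 1, 4 and 5 of $x$, all of which hold symbols of $f$.
\end{exmp}

\section{Meet Tables}

Fix $e,f\in E$, possibly equal. The \emph{meet table} of two merged words
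$C$ and $Q$ is the array whose $(X,Y)$ entry is the number of positions $i$
with $C_i=X$ and $Q_i=Y$. The \emph{$e$-table} of an $f$-block is the meet
table of $x/e$ and $\tx/e$. A table is \emph{admissible} if it is the
$e$-table of a typical $f$-block.

Let $C$ and $Q$ have meet table $\tau$. The following four numbers depend
only on $\tau$:
\begin{itemize}
\item $a(\tau)$, the number of stars in $C$;
\item $N_1(\tau)$, the number of rearrangements of $Q$;
\item $N_2(\tau)$, the number of words $C'$ such that $C'$ and $Q$ have meet
table $\tau$;
\item $N_3(\tau)=\prod_{i=1}^g\nu(C_i,Q_i)$, where
$\nu(X,Y)=|Y\setminus f|$ for $X\neq Y$ and $\nu(Y,Y)=p+|Y\setminus f|$.
\end{itemize}
We omit $\tau$ from this notation when it is clear.

\begin{lemma}\label{lem:count}
If $x/e$ and $Q$ have meet table $\tau$, then exactly $N_3$ words $z$ give
$\tx/e=Q$. Consequently, exactly $2^{a(\tau)}N_1N_2N_3$ of the $(kq)^g$
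$f$-blocks have $e$-table $\tau$.
\end{lemma}
\begin{proof}
We have $\tx_i\in Y$ exactly when $z_i\in Y\setminus f$, or when $z_i$ is a
blank and $x_i\in Y$. This proves the first statement. For the second,
choose in turn $\tx/e$, $x/e$, $x$ and $z$.
\end{proof}

\begin{lemma}\label{lem:estimates}
There is a constant $A\geq1$, depending only on $k$, such that for every
admissible table each of
\[
|a(\tau)-2g/k|,\qquad |\log N_1-hg|,\qquad |\log(N_2N_3)-g\log q|
\]
is at most $Ag/q$.
\end{lemma}
\begin{proof}
Take a typical block $(x,z)$ with $e$-table $\tau$. Every symbol occurs
$g/k+O(g/q)$ times in $x$, which gives the first bound.

At most $2kg/q$ letters of $z$ are not blanks. So the frequencies of
$\tx/e$ are within $O(1/q)$ of $(\frac2k,\frac1k,\dots,\frac1k)$. Entropy
has bounded derivatives near this point, and Lemma~\ref{lem:types} gives the
second bound.

Each letter of $\Z_k\times\cN_f$ has frequency at most $(1+1/q)/(kq)$ in
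$(x,z)$. The entropy of these frequencies is therefore at least
$\log(kq)-2/q$. Permuting the positions of the block does not change its
$e$-table. By Lemmas~\ref{lem:types} and~\ref{lem:count},
\[
a(\tau)+\log(N_1N_2N_3)=g\log(kq)+O(g/q).
\]
Since $h+2/k=\log k$, the third bound follows from the first two.
\end{proof}

\section{Keys}

Set $\theta=2^{-g/q}$. Let $U$, $V$ and $W$ be abelian groups with
\begin{gather*}
\log|U|=\left\lfloor hg-\frac{2Ag}q\right\rfloor,\qquad
\log|W|=\left\lfloor \frac{g\log p}{4kq}\right\rfloor,\\
\log(|V||W|)=\left\lfloor g\log q-\frac{2Ag}q\right\rfloor .
\end{gather*}
Since $q$ and $g$ are large, such groups exist, and
\begin{equation}\label{eq:groups}
|U||V|\leq (kq)^g,\qquad
\frac{3g}{q}\leq\frac{g\log q}{5kq}\leq\log|W|\leq g .
\end{equation}
By Lemma~\ref{lem:estimates}, every admissible table satisfies
\begin{equation}\label{eq:room}
\frac{N_1}{|U|}\geq\frac1\theta,\qquad
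\frac{N_2N_3}{|V||W|}\geq\frac1\theta .
\end{equation}

The next lemma gives a function of the noisy copy that remains
unpredictable when $x$ and $\tx/e$ are known, for every $e\neq f$.

\begin{lemma}\label{lem:key}
For each $f\in E$ there is a map $\kappa_f:\Z_k^g\to W$ with the following
property. Let $e\neq f$ and $w\in W$, and suppose that $x/e$ and $Q$ have
meet table $\tau$. Then there are at most $(1+\theta)N_3/|W|$ words $z$ such
that $(x,z)$ is a typical $f$-block, $\tx/e=Q$ and $\kappa_f(\tx)=w$.
\end{lemma}
\begin{proof}
Choose the values of $\kappa_f$ independently and uniformly. Fix $e$, $x$,
$Q$ and $w$. Since $e\neq f$, we can write $e=\{c,d\}$ with $d\notin f$. Let
$\mathcal Z$ be the set of $z$ for which $(x,z)$ is typical and $\tx/e=Q$.
By Lemma~\ref{lem:count}, $|\mathcal Z|\leq N_3$.

Let $\tx$ be the noisy copy given by some $z\in\mathcal Z$. We count the
words $z'$ that give the same noisy copy. At each position, the number of
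choices for $z'_i$ is at most the corresponding factor of $N_3$. At a
position with $(x_i,z_i)=(c,d)$ the only choice is $z'_i=d$, while the
factor of $N_3$ is $\nu(e,e)\geq p$. By typicality there are at least
$g/(2kq)$ such positions. So each noisy copy arises from at most
\[
N_3\,p^{-g/(2kq)}\leq N_3/|W|^2
\]
members of $\mathcal Z$.

Thus the number of $z\in\mathcal Z$ with $\kappa_f(\tx)=w$ is a sum of
independent random variables, one for each noisy copy, with values in
$[0,N_3/|W|^2]$. Its mean is at most $N_3/|W|$. By
Lemma~\ref{lem:chernoff} and~(\ref{eq:groups}), it exceeds
$(1+\theta)N_3/|W|$ with probability at most
\[
\exp(-\theta^2|W|/3)\leq\exp(-2^{g/q}/3).
\]
There are only $2^{O(g)}$ choices of $(e,x,Q,w)$, so some $\kappa_f$ works
for all of them.
\end{proof}

\section{Records}

Define $S_0=(1+\theta)^3(kq)^g/(|U||V||W|)$. From the orders of the groups,
\begin{equation}\label{eq:S0}
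\log S_0\leq \frac{2g}k+\frac{4Ag}q+5\leq\frac{2g}k+\frac{5Ag}q .
\end{equation}

\begin{thm}\label{thm:records}
Let $e,f\in E$. There is a finite set $\mathcal O_{e,f}$ with an
integer-valued function $a$, and a map that gives every typical $f$-block
$\omega=(x,z)$ an \emph{$e$-record}
\[
(u_e(\omega),v_e(\omega),w_e(\omega),o_e(\omega))
\in U\times V\times W\times\mathcal O_{e,f},
\]
such that $a(o_e(\omega))=a_e(x)$ and the following properties hold.
\begin{enumerate}
\item[\rm(R1)] The value $u_e(\omega)$ depends only on $\tx$. If $e\neq f$,
then $w_e(\omega)=\kappa_f(\tx)$.
\item[\rm(R2)] The values $u_e(\omega)$ and $o_e(\omega)$ determine $\tx/e$.
\item[\rm(R3)] The $e$-record determines $x/e$. The $e$-record and $x$
together determine $\omega$.
\item[\rm(R4)] We have $\sum_{o\in\mathcal O_{e,f}}2^{a(o)}\leq S_0$, and
$a(o)\geq 2g/k-Ag/q$ for every $o\in\mathcal O_{e,f}$.
\end{enumerate}
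\end{thm}
\begin{proof}
Let $\omega$ have $e$-table $\tau$, and put $C=x/e$ and $Q=\tx/e$. All the
numberings below are fixed in advance.

For each composition, label the merged words of that composition with
distinct pairs $(u,i)$, where $u\in U$ and
$1\leq i\leq\lceil N_1/|U|\rceil$. Let $(u_e(\omega),i)$ be the label of
$Q$. Given $\tau$ and $Q$, number the possibilities for $C$ from 1 to $N_2$.

Suppose that $e\neq f$, and put $w_e(\omega)=\kappa_f(\tx)$. Given $x$, $Q$
and $w_e(\omega)$, number the possibilities for $z$. By
Lemma~\ref{lem:key}, the numbers used are at most $(1+\theta)N_3/|W|$. Using
an injection that depends only on $\tau$, encode the number of $C$ and the
number of $z$ as a pair $(v_e(\omega),i')$, where $v_e(\omega)\in V$ and
\begin{equation}\label{eq:iprime}
1\leq i'\leq\left\lceil\frac{(1+\theta)N_2N_3}{|V||W|}\right\rceil .
\end{equation}

Suppose instead that $e=f$. Given $x$ and $Q$, number the possibilities for
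$z$ from 1 to $N_3$. Using an injection that depends only on $\tau$, encode
the number of $C$ and the number of $z$ as a triple
$(v_e(\omega),w_e(\omega),i')$, with $i'$ again in the
range~(\ref{eq:iprime}).

In both cases put $o_e(\omega)=(\tau,i,i')$. Let $\mathcal O_{e,f}$ consist
of all triples $(\tau,i,i')$ with $\tau$ admissible and $i,i'$ in the stated
ranges, and let $a(\tau,i,i')=a(\tau)$.

Properties (R1) and (R2) are immediate. The record gives $\tau$, $Q$, the
number of $C$ and the number of $z$. So it gives $C$, and it gives $z$ once
$x$ is known. This proves (R3).

By~(\ref{eq:room}), each of the two ceilings increases its argument by a
factor of at most $1+\theta$. Hence at most
$(1+\theta)^3N_1N_2N_3/(|U||V||W|)$ triples begin with a given $\tau$.
Multiply by $2^{a(\tau)}$ and sum over $\tau$. Lemma~\ref{lem:count} then
gives the first part of (R4), and Lemma~\ref{lem:estimates} gives the second.
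\end{proof}

By (R4) and~(\ref{eq:S0}), the last entry of a record needs only $6Ag/q$
bits, whereas an element of $W$ has at least $g\log q/(5kq)$ bits. The ratio
can be made as large as we like by increasing $q$. This is the gain that is
used in the next chapter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{The Tree Construction}\label{ch:tree}

In this chapter we arrange blocks into cells, and cells into a binary tree.
We then define a list of check sums and show that $4^{n/k}n^{-O(1)}$ of
these arrangements have the same list.

Fix $q$ large enough for Chapter~\ref{ch:blocks}, and then an even integer
$L$, so that
\begin{equation}\label{eq:qL}
\log q\geq 10k(7Am+1),\qquad L\geq mq\log(kq).
\end{equation}
Both depend only on $k$. Let $n$ be large. By Lemma~\ref{lem:chernoff} we
can choose a multiple $g$ of $k$, with $g=\Theta(\log n)$, such that
$\theta\leq n^{-2}$ and a uniformly random block fails to be typical with
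probability at most $n^{-k-1}$.

\section{Cells and Hints}

Consider the grids $\cG=\{1,\dots,L\}^E$ and $\cG'=\{1,\dots,L-1\}^E$, whose
coordinates are indexed by pairs of symbols. Let $\one_e$ be the unit vector
in direction $e$. Set
\[
B=|\cG|,\qquad B'=|\cG'|,\qquad b=mBg,\qquad \Gamma=W^{B/2}.
\]
Thus $b=O(\log n)$. By~(\ref{eq:groups}) and~(\ref{eq:qL}),
\begin{equation}\label{eq:Gamma}
\frac{7Ab}q+\frac gq\;\leq\;\frac{Bg\log q}{10kq}\;\leq\;\log|\Gamma|
\;=\;O(\log n).
\end{equation}
The \emph{$e$-boundary} is the set of the $B-B'$ points of $\cG$ that are
not in $\cG'+\one_e$.

\begin{defn}[Cell]
A \emph{cell} consists of a typical $f$-block $\omega_{f,s}$ for each
$f\in E$ and each $s\in\cG$. Its \emph{$e$-hint} lists $o_e(\omega_{f,s})$
for all $f$ and $s$, together with $(u_e,v_e)(\omega_{f,s})$ for all $f$ and
all $s$ on the $e$-boundary. Its \emph{$f$-key} is the vector
\[
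\big(\kappa_f(\tx_{f,s})\big)_{s\in\cG}\in W^B=\Gamma\times\Gamma,
\]
where $\tx_{f,s}$ is the noisy copy of $\omega_{f,s}$.
\end{defn}

The words of the blocks in a cell have total length $b$. The $e$-hints lie
in the set
\[
\mathcal H_e=(U\times V)^{m(B-B')}\times\prod_{f\in E}\mathcal O_{e,f}^{\,B}.
\]
For $H\in\mathcal H_e$, let $a(H)$ be the sum of $a(o)$ over the $mB$
entries $o$ of $H$ that come from the sets $\mathcal O_{e,f}$. Define
\begin{equation}\label{eq:S}
S=(|U||V|)^{m(B-B')}S_0^{mB}
=\frac{(1+\theta)^{3mB}(kq)^b}{(|U||V|)^{mB'}|W|^{mB}} .
\end{equation}

\begin{lemma}\label{lem:hints}
We have $1\leq S\leq 4^{b/k}|\Gamma|$. For each $e\in E$ there are pairwise
disjoint non-empty sets $J_e(H)\subseteq\Gamma$, one for each
$H\in\mathcal H_e$, with
\[
|J_e(H)|\geq(1-\theta)\,|\Gamma|\,2^{a(H)}/S .
\]
\end{lemma}
\begin{proof}
By (R4), $\sum_H2^{a(H)}\leq S$. So $S\geq 1$, and there are disjoint
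subsets of $\Gamma$ of sizes $\lfloor|\Gamma|2^{a(H)}/S\rfloor$.

Since $B-B'\leq mB/L$, Inequalities~(\ref{eq:groups}) and~(\ref{eq:qL}) give
$(|U||V|)^{m(B-B')}\leq2^{b/q}$. Together with~(\ref{eq:S0}) and (R4), this
shows that
\[
\log S\leq\frac{2b}k+\frac{6Ab}q,\qquad a(H)\geq\frac{2b}k-\frac{Ab}q .
\]
Now~(\ref{eq:Gamma}) gives $S\leq4^{b/k}|\Gamma|$ and
$|\Gamma|2^{a(H)}/S\geq1/\theta$. Rounding down therefore costs a factor of
at most $1-\theta$.
\end{proof}

\section{Configurations}

Put $\lambda=|\Gamma|^2\,4^{b/k}/S$. By Lemma~\ref{lem:hints}
and~(\ref{eq:Gamma}), $1\leq\lambda\leq n^{O(1)}$. For a positive integer
$T$, let $n_1=Tb$, and let $n_0$ be the largest multiple of $k$ with
$2^{hn_0}\leq\lambda^T$. Choose $T$ as large as possible subject to
$n_0+n_1+k\leq n$. Increasing $T$ by one increases $n_0+n_1$ by $O(\log n)$,
so
\begin{equation}\label{eq:length}
n_0+n_1=n-O(\log n),\qquad 2^{-hk}\lambda^T\leq2^{hn_0}\leq\lambda^T .
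\end{equation}

We use the binary tree with vertices $1,\dots,2T+1$ in which each $j\leq T$
has children $2j$ and $2j+1$. The vertices $j>T$ are its leaves.

\begin{defn}[Configuration]
A \emph{configuration} consists of a cell at each vertex $j\leq T$ and a
balanced \emph{top word} $y\in\Z_k^{n_0}$. We require that the concatenation
of the words of all the blocks, taken in a fixed order, is balanced. This
concatenation followed by $y$ is the \emph{row} of the configuration.
\end{defn}

The blocks of the cell at $j$ are denoted $\omega_{j,f,s}$. If all blocks
are chosen uniformly at random, then they are all typical and their
concatenated word is balanced with probability at least
$n^{1-k}-n\cdot n^{-k-1}\geq n^{-k}$. So the number of configurations is at
least
\begin{equation}\label{eq:configs}
(kq)^{n_1}k^{n_0}n^{-2k}.
\end{equation}

Given a configuration and $e\in E$, we attach a hint, a key and a message
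to every vertex $j$.

\begin{itemize}
\item The \emph{hint} $H_e(j)$ is the $e$-hint of the cell at $j$. If $j$ is
a leaf, then $H_e(j)$ is a dummy symbol $\emptyset$, and we set
$J_e(\emptyset)=\Gamma$.

\item The \emph{key} $K_e(j)\in\Gamma$ is defined by setting $K_e(1)=0$ and
letting $(K_e(2j),K_e(2j+1))$ be the $e$-key of the cell at $j$.

\item The \emph{message} is $M_e(j)=\rho_e(j,H_e(j),y/e)$. Here $\rho_e$ is
a function, chosen below, with $\rho_e(j,H,D)\in J_e(H)$. Its last argument
ranges over the set $\mathcal D_e$ of words $y'/e$ with $y'\in\Z_k^{n_0}$
balanced.
\end{itemize}

Since the sets $J_e(H)$ are disjoint, the message at a vertex determines
the hint there. The remaining freedom in the messages is used to describe
$y/e$. Call a configuration \emph{unambiguous} if, for each $e\in E$, the
word $y/e$ is the only $D\in\mathcal D_e$ such that
$\rho_e(j,H_e(j),D)=M_e(j)$ for all $j$.

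\begin{lemma}\label{lem:unambiguous}
The functions $\rho_e$ can be chosen so that at least half of the
configurations are unambiguous.
\end{lemma}
\begin{proof}
Choose all the values $\rho_e(j,H,D)\in J_e(H)$ independently and uniformly.
Fix a configuration and a pair $e$. The concatenated word of the blocks is
balanced, so $\sum_{j\leq T}a(H_e(j))=2n_1/k$. By Lemma~\ref{lem:hints},
\[
\prod_{j=1}^{2T+1}|J_e(H_e(j))|
\geq(1-\theta)^T\,\frac{|\Gamma|^{2T+1}4^{n_1/k}}{S^T}
\geq\frac12|\Gamma|\lambda^T .
\]
A given $D\neq y/e$ produces the same messages as $y/e$ with probability
equal to the reciprocal of this product. By Lemma~\ref{lem:types},
$|\mathcal D_e|\leq2^{hn_0}\leq\lambda^T$. So the configuration is ambiguous
with probability at most $2m/|\Gamma|\leq1/2$, and the lemma follows by
averaging.
\end{proof}

We fix such a choice of the functions $\rho_e$.

\section{Syndromes}

\begin{defn}[Syndrome]
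The \emph{syndrome} of a configuration is the following list of group
elements:
\begin{align}
&\sum_{e\in E}(u_e,v_e)(\omega_{j,f,s+\one_e})\in U\times V
&&(j\leq T,\ f\in E,\ s\in\cG'),\tag{S1}\\
&\sum_{f\in E}w_f(\omega_{j,f,s})\in W
&&(j\leq T,\ s\in\cG),\tag{S2}\\
&M_e(j)+K_e(j)\in\Gamma
&&(j\leq 2T+1,\ e\in E).\tag{S3}
\end{align}
\end{defn}

\begin{prop}\label{prop:class}
There is a set $\cC$ of at least $4^{n/k}n^{-O(1)}$ unambiguous
configurations that all have the same syndrome.
\end{prop}
\begin{proof}
Recall that $|W|^B=|\Gamma|^2$. By~(\ref{eq:S}), the number of syndromes is
at most
\begin{align*}
(|U||V|)^{mB'T}|W|^{BT}|\Gamma|^{m(2T+1)}
&=|\Gamma|^m\left((|U||V|)^{mB'}|W|^{mB}|\Gamma|^2\right)^T\\
&=|\Gamma|^m\left((1+\theta)^{3mB}(kq)^b\,\lambda\,4^{-b/k}\right)^T\\
&\leq 2|\Gamma|^m(kq)^{n_1}\lambda^T4^{-n_1/k}.
\end{align*}
The last step uses $mBT\leq n$ and $\theta\leq n^{-2}$.
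By~(\ref{eq:configs}) and Lemma~\ref{lem:unambiguous}, some syndrome is
shared by at least
\[
\frac{k^{n_0}\,4^{n_1/k}}{4n^{2k}|\Gamma|^m\lambda^T}
\]
unambiguous configurations. Since $k^{n_0}=2^{hn_0}4^{n_0/k}$, the result
follows from~(\ref{eq:Gamma}) and~(\ref{eq:length}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Qualitatively Independent Rows}\label{ch:qi}

In this chapter $\cC$ is the set from Proposition~\ref{prop:class}. We first
show that, for each pair $e$, a member of $\cC$ can be identified by looking
only at positions that are already known to hold symbols of $e$. This
settles the weak problem up to a polynomial factor. We then use the small
depth of the tree to pass to a qualitatively independent subset.

\section{Reading a Configuration}

Fix $e\in E$. We define two acyclic digraphs whose vertices are called
\emph{steps}. In a given configuration, each step has a \emph{content} and a
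\emph{window}. The window is a set of at most $b$ positions of the row.

\begin{defn}[Outward Steps]
There is an \emph{outward step} $(j,\ell)$ for each $j\leq T$ and
$1\leq\ell\leq L$. Its content is the list of noisy copies of the blocks
$\omega_{j,e,s}$ with $s_e=\ell$. Its window is the set of positions where
these noisy copies have a symbol of $e$. The arcs are
$(j,\ell)\to(j,\ell+1)$ for $\ell<L$, and $(j,L)\to(j',1)$ for each child
$j'\leq T$ of $j$.
\end{defn}

\begin{defn}[Inward Steps]
There is an \emph{inward step} $[j,\ell]$ for each $j\leq T$ and
$1\leq\ell\leq2L$. For $\ell\leq L$, its content is the list of blocks
$\omega_{j,f,s}$ with $f\neq e$ and $s_e=\ell$. For $\ell>L$, its content is
the list of blocks $\omega_{j,e,s}$ with $s_e=\ell-L$. Its window is the set
of positions where the words of these blocks have a symbol of $e$. The arcs
are $[j,\ell]\to[j,\ell+1]$ for $\ell<2L$, and
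$[j,2L]\to[\lfloor j/2\rfloor,1]$ for $j>1$.
\end{defn}

The row has only symbols of $e$ in each window; for outward steps this
is~(\ref{eq:honest}). A step \emph{precedes} another if there is a directed
path of positive length from the first to the second. Two configurations
\emph{agree} at a step if they have the same content there.

\begin{lemma}\label{lem:read}
Consider two configurations in $\cC$, with top words $y$ and $y'$.
\begin{enumerate}
\item Suppose that they agree at all the steps preceding an outward step
$\sigma$. Then they have the same window at $\sigma$. If their rows are also
equal on this window, then they agree at $\sigma$.
\item If they agree at all outward steps, then they have the same hints
$H_e(j)$ for all $j$, and $y/e=y'/e$.
\item If they agree at all outward steps and $y=y'$, then Part 1 also holds
for every inward step $\sigma$.
\end{enumerate}
\end{lemma}
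\begin{proof}
Call a quantity \emph{known} if it is the same for both configurations. The
syndrome is known.

{\bf Part 1.} Let $\sigma=(j,\ell)$. The key $K_e(j)$ is known, since it is
either 0 or a function of the contents of the outward steps at the parent of
$j$. By (S3) the message $M_e(j)$ is known, and hence so is the hint
$H_e(j)$.

Let $\omega=\omega_{j,e,s}$ with $s_e=\ell$. The hint contains
$o_e(\omega)$. It also contains $u_e(\omega)$, unless $s=s'+\one_e$ for some
$s'\in\cG'$. In that case, consider the $U$-component of the sum (S1) for
$(j,e,s')$. Its other terms are $u_{e'}(\omega_{j,e,s'+\one_{e'}})$ with
$e'\neq e$. The points $s'+\one_{e'}$ have $e$-coordinate $\ell-1$, so the
noisy copies of these blocks are known. By (R1) the other terms are known,
and therefore so is $u_e(\omega)$.

By (R2), the merged noisy copy $\tx/e$ of $\omega$ is known. So the window
is known. By~(\ref{eq:honest}), the symbols of the row on the window then
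determine $\tx$.

{\bf Part 2.} All the keys $K_e(j)$ are known, including those at the
leaves. By (S3) all the messages $M_e(j)$ are known, and so are all the
hints $H_e(j)$. Since the configurations are unambiguous, $y/e=y'/e$.

{\bf Part 3.} Let $\sigma=[j,\ell]$. Each child $j'$ of $j$ is either a
leaf, or has a cell that is known because all the inward steps at $j'$
precede $\sigma$. The top word is known. So $M_f(j')$ is known for every
$f\in E$, and by (S3) so is $K_f(j')$. Thus the $f$-key of the cell at $j$
is known for every $f$.

Let $\omega=\omega_{j,f,s}$ be a block in the content of $\sigma$. We show
that its $e$-record is known.

By Part 2 the hint $H_e(j)$ is known, and it contains $o_e(\omega)$. It also
contains $(u_e,v_e)(\omega)$, unless $s=s'+\one_e$ with $s'\in\cG'$. In that
case the other terms of the sum (S1) for $(j,f,s')$ come from blocks in the
content of $[j,\ell-1]$. So $(u_e,v_e)(\omega)$ is known in either case.

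If $f\neq e$, then by (R1) the value $w_e(\omega)$ is an entry of the
$f$-key, which is known. If $f=e$, then $\ell>L$, so the blocks
$\omega_{j,f',s}$ with $f'\neq e$ are known. In this case $w_e(\omega)$ is
known from (S2).

By (R3), the merged word $x/e$ of $\omega$ is known. So the window is known.
If the rows are equal on the window, then $x$ is known, and by (R3) so is
$\omega$.
\end{proof}

Suppose that two distinct configurations in $\cC$ are given. Exactly one of
the following cases holds.
\begin{enumerate}
\item[(i)] They disagree at some outward step.
\item[(ii)] They agree at all outward steps, and their top words differ.
\item[(iii)] They agree at all outward steps and have the same top word, and
they disagree at some inward step.
\end{enumerate}
In Case (i), a \emph{source} is an outward step where they disagree although
they agree at all preceding steps. In Case (iii), sources are defined in the
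same way using inward steps. Sources exist, since the digraphs are acyclic.
By Lemma~\ref{lem:read}, the two configurations have the same window at a
source, and their rows differ somewhere on it.

\section{The Weak Problem}

\begin{thm}\label{thm:weak}
For every fixed $k\geq3$,
\[
4^{n/k}n^{-O(1)}\leq N_{\rm w}(n,k)\leq4^{n/k}.
\]
\end{thm}
\begin{proof}
The upper bound is Lemma~\ref{lem:weakupper}. For the lower bound, take two
distinct configurations in $\cC$ and a pair $e$. In Cases (i) and (iii),
their rows show the two symbols of $e$ at some position in the window of a
source. In Case (ii) they do so in the top word, since $y\neq y'$ and
$y/e=y'/e$. So the rows are pairwise weakly qualitatively independent.
Extend them arbitrarily to length $n$ and apply
Proposition~\ref{prop:class}.
\end{proof}

\section{Covering Both Orders}

Let $e=\{c,d\}$. It can still happen that two rows show $(c,d)$ but never
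$(d,c)$. In Sperner's Theorem this is prevented by fixing the number of
occurrences of $c$. Here we fix two weighted counts instead.

Let $\delta(j)=\lfloor\log j\rfloor$ be the depth of the vertex $j$. Define
the \emph{rank} of a step by
\[
\mathrm{rk}(j,\ell)=L\,\delta(j)+\ell,\qquad
\mathrm{rk}[j,\ell]=2L\big(\delta(T)-\delta(j)\big)+\ell .
\]
All ranks lie between 1 and $R=2L(\delta(T)+1)=O(\log n)$. In each digraph,
every arc raises the rank by exactly one, and at most two arcs leave any
step.

For a step $\sigma$, let $\psi(\sigma)$ be the number of positions in its
window where the row has the symbol $c$. This number lies between 0 and $b$.
It depends only on the content of $\sigma$, by~(\ref{eq:honest}) in the
outward case.

\begin{defn}[Potentials]
The two \emph{$e$-potentials} of a configuration are
\[
\Phi_e^{\rm out}=\sum_{\sigma\text{ outward}}(5b)^{R-\mathrm{rk}\,\sigma}\psi(\sigma),
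\qquad
\Phi_e^{\rm in}=\sum_{\sigma\text{ inward}}(5b)^{R-\mathrm{rk}\,\sigma}\psi(\sigma).
\]
\end{defn}

\begin{lemma}\label{lem:potential}
If two distinct configurations in $\cC$ have the same $e$-potentials, then
their rows $\xi$ and $\xi'$ show both $(c,d)$ and $(d,c)$.
\end{lemma}
\begin{proof}
The hypothesis is symmetric in the two configurations, so it is enough to
find a position with $(\xi_i,\xi'_i)=(d,c)$. Suppose that there is none.

In Case (ii), the top words differ and $y/e=y'/e$. Every position where
they differ then shows $(c,d)$, so $y$ has more occurrences of $c$ than
$y'$. This is impossible, as both words are balanced.

In Case (i) we use the outward steps and $\Phi=\Phi_e^{\rm out}$. In Case
(iii) we use the inward steps and $\Phi=\Phi_e^{\rm in}$. Primes refer to
the second configuration. At a source $\sigma$ the rows differ on a common
window, and each difference is $(c,d)$. Hence
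$\psi(\sigma)-\psi'(\sigma)\geq1$.

A step where the configurations agree contributes nothing to $\Phi-\Phi'$.
Any other step that is not a source is preceded by a source, and it
satisfies $\psi-\psi'\geq-b$. A source $\sigma$ precedes at most $2^t$ steps
of rank $\mathrm{rk}\,\sigma+t$. Therefore
\[
\Phi-\Phi'\geq\sum_{\sigma\text{ a source}}(5b)^{R-\mathrm{rk}\,\sigma}
\left(1-\sum_{t\geq1}\frac{2^t\,b}{(5b)^t}\right).
\]
The inner sum equals $2b/(5b-2)\leq2/3$. So $\Phi>\Phi'$, which is a
contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $k\geq3$ there is a constant $C_k$ such that, for all
sufficiently large $n$, there exists a $CA(n,r,k)$ with almost-uniform rows
and
\[
r\geq4^{n/k}\,n^{-C_k\log\log n}.
\]
In particular, $N(n,k)\geq4^{n/k}\,n^{-C_k\log\log n}$.
\end{thm}
\begin{proof}
Each potential is an integer between 0 and $2LTb(5b)^R$. Since $Tb\leq n$,
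and since $b$ and $R$ are both $O(\log n)$, this upper limit is
$n^{O(\log\log n)}$. There are $2m$ potentials in all. By
Proposition~\ref{prop:class}, there are $4^{n/k}n^{-O(\log\log n)}$
configurations in $\cC$ for which all the potentials coincide.

By Lemma~\ref{lem:potential}, any two of their rows show every ordered pair
of distinct symbols. The rows are balanced, and their length is
$n_0+n_1\leq n-k$. Extend every row to length $n$ by appending an initial
segment of $0,1,\dots,k-1,0,1,\dots$. The extended rows are almost-uniform,
and any two of them also show every pair $(c,c)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Applications}\label{ch:apps}

In this chapter we restate Theorem~\ref{thm:main} as a bound on the size of
an optimal array. We then use it to extend two binary results of Meagher and
Stevens to larger alphabets, up to small error terms.

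\section{Optimal and Uniform Covering Arrays}

\begin{cor}\label{cor:can}
For every fixed $k\geq3$, as $r\to\infty$,
\[
\frac k4\log\log r-O(1)\leq CAN(r,k)-\frac k2\log r
\leq O(\log\log r\,\log\log\log r).
\]
\end{cor}
\begin{proof}
Let $n=\lceil\frac k2\log r+C\log\log r\log\log\log r\rceil$, where $C$ is a
large constant. Then $\log n=\log\log r+O(1)$, and Theorem~\ref{thm:main}
gives $N(n,k)\geq r$. This proves the upper bound.

For $n=CAN(r,k)$, Theorem~\ref{thm:pt} gives
$2n/k\geq\log r+\frac12\log n-O(1)$. It also gives $n\geq\log r$, and the
lower bound follows.
\end{proof}

The uniformity conjecture~\cite{kokkala,ms} says that whenever a
$CA(n,r,k)$ exists, there is one with almost-uniform rows. The next result
is an approximate form of it.

\begin{cor}
Fix $k\geq 3$. If a $CA(n,r,k)$ exists and $n$ is large, then there is a
$CA(n',r,k)$ with balanced rows and $n'\leq n+O(\log n\log\log n)$.
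\end{cor}
\begin{proof}
By Theorem~\ref{thm:pt}, $r\leq4^{n/k}$. Let $n'$ be the least multiple of
$k$ exceeding $n+C\log n\log\log n$, where $C$ is a large constant. Apply
Theorem~\ref{thm:main} with $n'$ in place of $n$, and discard the surplus
rows.
\end{proof}

\section{Covering Arrays on Graphs}

A covering array on a graph $G$ assigns a word in $\Z_k^n$ to each vertex,
so that adjacent vertices receive qualitatively independent words. The least
possible $n$ is $CAN(G,k)$. Using the rows of a $CA(n,\chi(G),k)$ as colours
shows that $CAN(G,k)\leq CAN(\chi(G),k)$~\cite{ms}. A standard covering
argument gives a bound in the other direction.

\begin{lemma}\label{lem:chi}
If $n=CAN(G,k)$, then $\chi(G)\leq n\,4^{n/k}\ln k+1$.
\end{lemma}
\begin{proof}
For each word $x\in\Z_k^n$, let $P(x)$ and $P'(x)$ be the sets of positions
of its two least frequent symbols, with ties broken arbitrarily. Their total
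size is at most $2n/k$. Say that a set $X$ of positions \emph{accepts} $x$
if $P(x)\subseteq X$ and $P'(x)\cap X=\emptyset$. If $X$ accepts $x$ and
$x'$, then $P(x)\cap P'(x')=\emptyset$, so these words are not qualitatively
independent.

A uniformly random $X$ accepts a given word with probability at least
$4^{-n/k}$. With more than $n\,4^{n/k}\ln k$ independent random sets, the
expected number of words accepted by none is less than 1. So there is a list
of $\lfloor n\,4^{n/k}\ln k\rfloor+1$ sets that accepts every word. Colour
each vertex of $G$ with a set that accepts its word.
\end{proof}

\begin{thm}
Fix $k\geq3$. For every graph $G$ with sufficiently large chromatic number
$\chi$,
\[
CAN(\chi,k)-O(\log\log\chi\,\log\log\log\chi)\leq CAN(G,k)\leq CAN(\chi,k).
\]
\end{thm}
\begin{proof}
The upper bound was noted above, and it shows that $n=CAN(G,k)$ is
$O(\log\chi)$. By Lemma~\ref{lem:chi},
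$n\geq\frac k2\log\chi-O(\log\log\chi)$. The lower bound now follows from
Corollary~\ref{cor:can}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Conclusion}\label{ch:end}

The Poljak-Tuza bound uses only two classes of each partition. We have shown
that requiring all $k$ classes to meet costs a further factor of at most
$n^{O(\log\log n)}$. The exact value of $N(n,k)$, and even its order of
magnitude, remain unknown for $k\geq3$. We end with two questions and a
conjecture.

\section{Questions}

\begin{quest}
For $k=2$, Theorem~\ref{thm:pt} is tight up to a constant factor. Is
$N(n,k)=o(4^{n/k}/\sqrt n)$ for every $k\geq3$?
\end{quest}

\begin{quest}
The constants $q$, $L$ and $B$ grow very quickly with $k$, so our arrays are
not of a practical size. Can $C_k$ in Theorem~\ref{thm:main} be taken to be
polynomial in $k$?
\end{quest}

\section{Conjectures}

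In Lemma~\ref{lem:potential} we pay a factor $O(b)$ for each of $O(\log n)$
ranks. The blocks have length of order $\log n$ so that the losses from
rounding and from blocks that are not typical are negligible. A construction
with blocks of bounded length and no such losses would prove the following.

\begin{conj}
For every fixed $k\geq3$, we have $N(n,k)\geq4^{n/k}n^{-O(1)}$.
Equivalently, $CAN(r,k)=\frac k2\log r+\Theta(\log\log r)$.
\end{conj}

\end{document}
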